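\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{itemsep=2pt,topsep=4pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Yang--Mao bound\\ for multicolor Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_r(k)$ be the smallest order of a complete graph whose edges cannot be
colored with $r$ colors without creating a monochromatic $K_k$. We give a
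short, self-contained proof of the theorem of Yang and Mao that
\[
 R_r(k)\le\frac{2}{r!}\frac{(r(k-1))!}{((k-1)!)^r}
 \exp\!\left(-\frac{ck}{\log^2(2r)}\right)
 \qquad(r,k\ge3),
\]
where $c>0$ is an absolute constant.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Given integers $r,k\ge2$, the Ramsey number $R_r(k)$ is the smallest $n$ for
which a monochromatic $K_k$ appears however the edges of $K_n$ are colored from
$[r]=\{1,\ldots,r\}$. Its existence is due to Ramsey \cite{Ramsey}, and the
neighborhood argument of Erd\H{o}s and Szekeres \cite{ES} shows that
\[
 R_r(k)\le M_r(k):=\frac{(r(k-1))!}{((k-1)!)^r}\le r^{r(k-1)}.
\]
Below, $\log$ is the natural logarithm, $s_r=\log(2r)$, and
$(x)_+=\max\{x,0\}$. The indicator of a set or event $A$ is $\1_A$.

In the case $r=2$, the work of Thomason, Conlon, and Sah
\cite{Thomason,Conlon,Sah} lowered this bound by subexponential factors. The
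first exponential saving is due to Campos, Griffiths, Morris, and Sahasrabudhe
\cite{CGMS}. Gupta, Ndiaye, Norin, and Wei \cite{GNNW} recast their argument as
an induction and reached $R_2(k)\le3.8^{k+o(k)}$.

For general $r$, and $k$ larger than a polynomial in $r$, Balister, Bollob\'as,
Campos, Griffiths, Hurley, Morris, Sahasrabudhe, and Tiba \cite{Balister} proved
$R_r(k)\le r^{rk}e^{-\delta k}$ with $\delta$ of order $r^{-12}$. Narang and
Tang \cite{NT} raised the order of $\delta$ to $r^{-9}s_r^{-6}$, an early
version of the paper of Yang and Mao \cite{YM} raised it to $r^{-2}s_r^{-4}$,
and Jo \cite{Jo} raised it to $r^{-1}s_r^{-2}$. The revised version of
\cite{YM} contains the following three results. Our purpose is to give them a
simpler proof.

\begin{theorem}\label{thm:main}
For some absolute constant $c>0$ and all integers $r,k\ge3$,
\[
 R_r(k)\le M_r(k)\min\left\{\frac{3}{(2r-1)!!},\,
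 \frac{2}{r!}\exp\!\left(-\frac{ck}{s_r^2}\right)\right\}.
\]
Here $(2r-1)!!$ is the product of the first $r$ odd positive integers.
\end{theorem}

The substance of Theorem~\ref{thm:main} is the case of large $k$, where $r=2$
is allowed as well.

\begin{theorem}\label{thm:large}
For some absolute constants $c_0,C_0>0$, the inequality
\[
 R_r(k)\le\frac{2}{r!}M_r(k)\exp\!\left(-\frac{c_0k}{s_r^2}\right)
\]
holds whenever $r\ge2$ and $k\ge C_0rs_r^2$.
\end{theorem}

\begin{corollary}\label{cor:all}
For some absolute constant $c>0$ and all integers $r,k\ge2$,
\[
 R_r(k)\le\min\left\{M_r(k),\,
 r^{rk}\exp\!\left(-\frac{ck}{s_r^2}\right)\right\}.
\]
\end{corollary}

Our argument gives $c=10^{-12}$; we have made no effort to improve this value.

As in \cite{Balister,YM}, a correlation inequality produces a monochromatic
book, and the book produces the Ramsey bound. Each of the three stages becomes
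simpler.

First, the correlation inequality is derived from an even power of the
polynomial
\[
 (1+z)(1+z/2)(1+z/4)\cdots(1+z/2^J).
\]
It takes the place of the entire functions and roots-of-unity estimates of
\cite{YM}, and the two properties we need can be read off factor by factor.
Products whose zeros form a geometric progression come from Newman's rational
approximation of $|x|$ \cite{Newman}. Narang and Tang \cite{NT} used a related
approximation of the sign function to bound Schrijver numbers, although not in
their Ramsey bound. The use of nonnegative mixed moments is from
\cite{Balister}, and the comparison of a test function at $z$ and $-z$ is from
\cite{YM}.

Second, we build the book with the two moves of \cite{Balister}, which extend a
spine or boost a density, but we keep the permitted density loss per move
constant. The bookkeeping is then linear, and one book lemma with a single
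accuracy parameter covers all spine sizes. The two ranges of large $k$ treated
separately in \cite{YM} need not be distinguished.

Third, we apply the book lemma only once, to an extremal coloring. This coloring
is chosen by maximizing a weighted ratio of an off-diagonal Ramsey number to its
multinomial bound. Maximality limits the page sets of all its books at once, and
a linear rule converts the degrees of a vertex into spine sizes for which that
limit is violated. The multinomial normalization and the use of unequal spine
sizes are ideas of \cite{YM}, and the extremal choice is a form of the
off-diagonal induction in \cite{GNNW,Jo}. The argument is the same for every
$r\ge2$, whereas \cite{YM} invokes the main theorem of \cite{Balister} when
$r<16$.

Section~\ref{sec:prelim} collects elementary facts. The three stages occupy
Sections~\ref{sec:correlation}, \ref{sec:book}, and~\ref{sec:proof}.

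\section{Preliminaries}\label{sec:prelim}

In an edge-colored complete graph, $N_i(v)$ is the set of vertices joined to $v$
in color $i$. A color-$i$ clique $T$ and its common neighborhood
$\bigcap_{x\in T}N_i(x)$ are the \emph{spine} and the \emph{page set} of a
\emph{book}. A single vertex counts as a clique of every color.

For a vector $\bb=(b_1,\ldots,b_r)$ of nonnegative integers, put
\[
 B=\sum_i b_i,\qquad \M(\bb)=\frac{B!}{b_1!\cdots b_r!}.
\]
Let $f(\bb)$ be the largest order of an $r$-colored complete graph in which, for
each $i$, all color-$i$ cliques have at most $b_i$ vertices. Thus
$R_r(k)=f(k-1,\ldots,k-1)+1$. If $\bb$ has a zero entry, then $f(\bb)=0$.
Otherwise
\begin{equation}\label{eq:recursion}
 \max_i b_i\le f(\bb)\le1+\sum_i f(\bb-\ee_i),
\end{equation}
where $\ee_1,\ldots,\ee_r$ is the standard basis. The lower bound comes from a
coloring that uses one color, and the upper bound from the $r$ neighborhoods of
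a vertex.

The next lemma merges the two elementary bounds of \cite[Section~2]{YM}.

\begin{lemma}\label{lem:classical}
Put $\gamma_{r,1}=2/r!$ and $\gamma_{r,2}=3/(2r-1)!!$. If $r\ge2$,
$m\in\{1,2\}$, and every $b_i\ge m$, then
\[
 f(\bb)+1\le\gamma_{r,m}\M(\bb).
\]
\end{lemma}

\begin{proof}
Note that $\gamma_{2,m}=1$ and $\gamma_{r,m}=\gamma_{r-1,m}/(m(r-1)+1)$. We
prove the bound for the wider class of positive vectors with at most one entry
below $m$, by induction on $r+B$. If all entries are at least $2$, then every
$\bb-\ee_i$ is in this class, and \eqref{eq:recursion} gives
\[
 f(\bb)+1\le\sum_i\bigl(f(\bb-\ee_i)+1\bigr)
 \le\gamma_{r,m}\sum_i\M(\bb-\ee_i)=\gamma_{r,m}\M(\bb).
\]
If some $b_i=1$, then color $i$ cannot be used. For $r=2$ this means that
$f(\bb)+1=B=\M(\bb)$. For $r\ge3$, deleting the $i$th entry leaves $f$ unchanged
and divides $\M$ by $B$. Hence $f(\bb)+1\le\gamma_{r-1,m}\M(\bb)/B$, which
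suffices because $B\ge m(r-1)+1$.
\end{proof}

Let $Z_1,\ldots,Z_r$ be real positive semidefinite matrices indexed by a finite
nonempty set $X$. We regard them as random variables by evaluating them all at
one uniformly random pair $(x,y)\in X^2$. Schur's product theorem \cite{Schur}
states that an entrywise product of positive semidefinite matrices is positive
semidefinite. Since the entries of such a matrix have nonnegative sum, every
polynomial $F$ with nonnegative coefficients satisfies
\begin{equation}\label{eq:positive}
 \E F(Z_1,\ldots,Z_r)\ge F(0,\ldots,0).
\end{equation}

\section{A correlation inequality}\label{sec:correlation}

For integers $r\ge2$ and $J\ge0$, set $m=\lceil s_r\rceil\le2s_r$ and
\[
 H(z)=\prod_{j=0}^{J}(1+2^{-j}z)^{2m}.
\]
This polynomial has nonnegative coefficients, is nonnegative on the real line,
and has $H(0)=1$.

\begin{lemma}\label{lem:polynomial}
The polynomial $H$ has the following properties.
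\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1\le z\le2^J$, then $H(-z)\le H(z)/(2r)$.
\item If $\Lambda\ge8$, $n$ is a positive integer, and $|z|\le n\Lambda$, then
$H(z)\le\exp(20ns_r\log^2\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each ratio $|1-2^{-j}z|/(1+2^{-j}z)$ is at most $1$. For some $j\le J$ we
have $1/2\le2^{-j}z\le1$, and that ratio is at most $1/3$. So
$H(-z)/H(z)\le9^{-m}\le1/(2r)$.

(ii) Bernoulli's inequality gives $|1+2^{-j}z|\le(1+2^{-j}\Lambda)^n$, so
$H(z)\le H(\Lambda)^n$. In the sum $\sum_{j\ge0}\log(1+2^{-j}\Lambda)$, at most
$1+\log_2\Lambda\le2\log\Lambda$ terms have $2^j\le\Lambda$, and each of them is
at most $2\log\Lambda$. The other terms total at most
$\sum_{2^j>\Lambda}2^{-j}\Lambda\le2$. Therefore
$\log H(\Lambda)\le2m\cdot5\log^2\Lambda\le20s_r\log^2\Lambda$.
\end{proof}

\begin{theorem}\label{thm:correlation}
Let $r\ge2$, $\Lambda\ge8$, and $D=\exp(60rs_r\log^2\Lambda)$. Any real positive
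semidefinite matrices $Z_1,\ldots,Z_r$ indexed by a finite nonempty set satisfy
at least one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Pp(Z_j\ge-1\text{ for all }j)\ge D^{-1}$.
\item $\Pp(Z_i\ge u\Lambda)\ge D^{-u}$ for some $i\in[r]$ and some integer
$u\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $J$ so large that all matrix entries lie in $[-2^J,2^J]$. Let $\mathcal E$
be the event in (a), and consider the nonnegative random variables
\[
 W=\prod_{j=1}^rH(Z_j),\qquad W_i=H(-Z_i)\prod_{j\ne i}H(Z_j).
\]
Both $H(z)$ and $H(z)-H(-z)$ have nonnegative coefficients, so
\eqref{eq:positive} yields $\E W\ge1$ and $\E W_i\le\E W$. By
Lemma~\ref{lem:polynomial}(i), $W\le W_i/(2r)$ whenever $Z_i<-1$. Hence
\begin{equation}\label{eq:half}
 \E[W\1_{\mathcal E}]\ge\E W-\frac1{2r}\sum_{i=1}^r\E W_i
 \ge\frac12\E W\ge\frac12.
\end{equation}

Put $Q=D^{1/3}\ge8r$ and $U=\lfloor\max_i|Z_i|/\Lambda\rfloor$.
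Lemma~\ref{lem:polynomial}(ii) gives $W\le Q^{U+1}$. If $\mathcal E$ occurs and
$U=u\ge1$, then $Z_i\ge u\Lambda$ for some $i$. So if (a) and (b) both failed,
we would have
\[
 \E[W\1_{\mathcal E}]\le Q\cdot Q^{-3}+\sum_{u\ge1}Q^{u+1}\cdot rQ^{-3u}
 \le\frac1{Q^2}+\frac r{Q-1}<\frac12,
\]
contrary to \eqref{eq:half}.
\end{proof}

\section{Monochromatic books}\label{sec:book}

We shall use the next lemma with $A_i(x)=N_i(x)$. Allowing arbitrary sets lets
us dispose of colors of small density in one line.

\begin{lemma}\label{lem:book}
Let $r\ge2$, $0<\eps\le1/2$, and $p_1,\ldots,p_r\in[0,1]$. Let $t_1,\ldots,t_r$
be positive integers with sum at most $S$, and let $X$ be a set of vertices in
an $r$-colored complete graph with
\[
 \log|X|\ge2160\,Srs_r\log^2(1/\eps).
\]
Let $Y$ be a finite nonempty set, and for $x\in X$ and $i\in[r]$ let
$A_i(x)\subseteq Y$ have at least $p_i|Y|$ elements. Then, for some $i$, there
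is a color-$i$ clique $T\subseteq X$ with $|T|=t_i$ and
\begin{equation}\label{eq:page}
 \Bigl|\bigcap_{x\in T}A_i(x)\Bigr|\ge(p_i-2\eps)_+^{t_i}\,|Y|.
\end{equation}
\end{lemma}

\begin{proof}
If $p_i<2\eps$, then \eqref{eq:page} is automatic in color $i$, so we may
replace every $A_i(x)$ by $Y$ and $p_i$ by $1$. Assume therefore that all
$p_i\ge2\eps$. Put $\alpha_i=\eps/t_i$ and $\Lambda=\eps^{-3}$, and take $D$
from Theorem~\ref{thm:correlation}. The hypothesis on $X$ says that
$|X|\ge D^{4S}$.

A \emph{configuration} consists of a nonempty set $X^*\subseteq X$ and, for each
$i$, a color-$i$ clique $T_i\subseteq X$ with $|T_i|\le t_i$, a nonempty set
$Y_i\subseteq Y$, and an integer $u_i\ge0$, subject to four conditions:
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=3.5em]
\item $X^*\subseteq N_i(x)$ and $Y_i\subseteq A_i(x)$ for all $x\in T_i$;
\item $q_i:=\min_{x\in X^*}|A_i(x)\cap Y_i|/|Y_i|
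 \ge p_i+\alpha_i(\Lambda u_i-|T_i|)$;
\item $|Y_i|\ge(p_i-\eps)^{|T_i|+u_i}|Y|$;
\item $|X^*|\ge D^{-2\ell}|X|$, where $\ell=\sum_i(|T_i|+u_i)$.
\end{enumerate}
One example is $X^*=X$, $T_i=\varnothing$, $Y_i=Y$, $u_i=0$. In any
configuration, (C2) gives $1\ge q_i\ge p_i-\eps+\alpha_i\Lambda u_i$, and so
\begin{equation}\label{eq:state}
 q_i\ge p_i-\eps\ge\eps,\qquad u_i\le\frac1{\alpha_i\Lambda}=\eps^2t_i.
\end{equation}
In particular $\ell\le2S$. Fix a configuration with $\ell$ as large as possible.

Suppose that $|T_i|=t_i$ for some $i$. By \eqref{eq:state} and
$\eps\log(1/\eps)\le1$,
\[
 (p_i-\eps)^{u_i}\ge\eps^{\eps^2t_i}\ge e^{-\eps t_i}\ge(1-\eps)^{t_i}.
\]
Since $(p_i-\eps)(1-\eps)\ge p_i-2\eps$, conditions (C1) and (C3) show that
$T=T_i$ satisfies \eqref{eq:page}.

Suppose instead that $|T_i|<t_i$ for all $i$. Then $\ell\le2S-1$, so
$|X^*|\ge D^2\ge2D$. For $x\in X^*$ and $i\in[r]$, pick
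$A_i'(x)\subseteq A_i(x)\cap Y_i$ with exactly $q_i|Y_i|$ elements. Let $Z_i$ be
the Gram matrix of the vectors
$(\1_{A_i'(x)}-q_i\1_{Y_i})/\sqrt{\alpha_iq_i|Y_i|}$ in $\mathbb R^{Y_i}$, for
$x\in X^*$. Expanding the inner product, we find
\begin{equation}\label{eq:gram}
 \frac{|A_i(y)\cap A_i'(x)|}{|A_i'(x)|}
 \ge\frac{|A_i'(y)\cap A_i'(x)|}{q_i|Y_i|}
 =q_i+\alpha_iZ_i(x,y)\qquad(x,y\in X^*).
\end{equation}
Apply Theorem~\ref{thm:correlation}, and fix $x\in X^*$ for which the
conditional probability of the resulting event is largest.

In case (a), at least $|X^*|/D\ge2$ vertices $y\in X^*$ have $Z_j(x,y)\ge-1$ for
all $j$. At least half of them differ from $x$. Among these, a set $X'$ of at
least $|X^*|/(2rD)\ge D^{-2}|X^*|$ vertices is joined to $x$ in a single color
$i$. Add $x$ to $T_i$; by (C1), this gives a larger color-$i$ clique.

In case (b), the set $X'=\{y\in X^*:Z_i(x,y)\ge u\Lambda\}$ has at least
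$D^{-u}|X^*|$ elements. Increase $u_i$ by $u$.

In either case, also replace $X^*$ by $X'$ and $Y_i$ by $A_i'(x)$. Conditions
(C1) and (C4) hold by construction. Condition (C3) holds because $|Y_i|$ was
multiplied by $q_i\ge p_i-\eps$. Condition (C2) holds in color $i$ by
\eqref{eq:gram}, and in the other colors because the minimum is now taken over a
subset of $X^*$. We have obtained a configuration with larger $\ell$, a
contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Write $K=k-1$. We need two estimates for multinomial coefficients near the
diagonal; similar ones appear in \cite[Section~5]{YM}.

\begin{lemma}\label{lem:multinomial}
Let $r\ge2$, $K\ge1$, and $\bb\in[K]^r$, and suppose that $B\ge3rK/4$. Then
$\M(\bb)\ge r^{3rK/16}$, and
\[
 \frac{\M(\bb-t\ee_i)}{\M(\bb)}\le\left(\frac{b_i-(t-1)/6}{B}\right)^t
 \qquad(i\in[r],\ 1\le t\le b_i).
\]
\end{lemma}

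\begin{proof}
For $j\in[K]$, let $n_j$ be the size of $\{i:b_i\ge j\}$. Listing these $K$ sets
one after another, each in any order, produces a word with $b_i$ copies of each
letter $i$. Thus $\M(\bb)\ge\prod_jn_j!$. Using $n!\ge n^{n/2}$, the convexity of
$x\log x$ on $[0,\infty)$, and $B/K\ge3r/4\ge\sqrt r$, we get
\[
 \log\M(\bb)\ge\frac12\sum_jn_j\log n_j\ge\frac B2\log\frac BK
 \ge\frac{3rK}{16}\log r.
\]
Next, $b_i\le K\le2B/3$, which implies $(b_i-j)/(B-j)\le(b_i-j/3)/B$ for
$0\le j<b_i$. The second assertion follows on multiplying these inequalities
over $0\le j<t$ and applying the AM--GM inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $C_0=6\cdot10^{10}$ and set
\[
 \eta=\frac{10^{-10}}{rs_r^2},\qquad \eps=\frac\eta r,\qquad
 S=\lfloor21\eta rK\rfloor.
\]
Then $\eta K\ge3$, since $K\ge k/2$. Also $\log(1/\eps)\le24+4s_r\le28s_r$ and
$s_r\le2\log r$, so
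\begin{equation}\label{eq:budget}
 S+2160\,Srs_r\log^2(1/\eps)
 \le2161\cdot21\cdot28^2\cdot10^{-10}\,rKs_r\le\frac{rK}{16}\log r.
\end{equation}
Choose $\bb\in\{0,\ldots,K\}^r$ to maximize
\[
 \Phi(\bb)=\frac{f(\bb)}{(1-\eta)^B\M(\bb)}.
\]
The maximum is positive, so every $b_i\ge1$. We claim that
\begin{equation}\label{eq:claim}
 \Phi(\bb)\le\frac2{r!}(1-\eta)^{-3rK/4}.
\end{equation}
Granting this, the same bound holds for $\Phi(K,\ldots,K)$. As
$\eta rK/8\ge3/4>\log2$, we obtain
\[
 R_r(k)\le2f(K,\ldots,K)\le\frac4{r!}M_r(k)e^{-\eta rK/4}
 \le\frac2{r!}M_r(k)e^{-\eta rK/8},
\]
which proves the theorem with $c_0=10^{-10}/16$.

Assume that \eqref{eq:claim} fails, and put $N=f(\bb)$.
Lemma~\ref{lem:classical} with $m=1$ forces $B>3rK/4$, so
Lemma~\ref{lem:multinomial} applies. Since $r!\le r^{rK/16}$ and
$(1-\eta)^4\ge1/r$, we have
\begin{equation}\label{eq:large}
 N>\frac2{r!}(1-\eta)^{rK/4}\M(\bb)\ge r^{rK/16}.
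\end{equation}
Fix a coloring that attains $f(\bb)$, with vertex set $V$. If $T$ is a color-$i$
clique of size $t\ge1$, then $t\le b_i$, and the color-$i$ cliques in its page
set have at most $b_i-t$ vertices. The inequality
$\Phi(\bb-t\ee_i)\le\Phi(\bb)$ and Lemma~\ref{lem:multinomial} therefore give
\begin{equation}\label{eq:small-pages}
 \Bigl|\bigcap_{x\in T}N_i(x)\Bigr|\le f(\bb-t\ee_i)\le w_i(t)^tN,
 \qquad\text{where}\quad w_i(t)=\frac{b_i-(t-1)/6}{(1-\eta)B}.
\end{equation}
We shall find a book that violates this bound.

Regard $w_i$ as a decreasing linear function on all the integers. For $v\in V$,
put $d_i(v)=|N_i(v)|/N$, and let $t_i(v)$ be the least positive integer $t$ with
\begin{equation}\label{eq:target}
 w_i(t)<d_i(v)-2\eps.
\end{equation}
Taking $T=\{v\}$ in \eqref{eq:small-pages} shows that $d_i(v)\le w_i(1)$. Hence
$t_i(v)\ge2$, and by minimality $w_i(t_i(v)-1)\ge d_i(v)-2\eps$. Sum this over
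$i$ and multiply by $(1-\eta)B$. Since $\sum_id_i(v)=1-1/N$, and $B/N\le r$ by
\eqref{eq:recursion}, the result is
\[
 B-\frac16\sum_i\bigl(t_i(v)-2\bigr)
 \ge(1-\eta)B\left(1-\frac1N-2\eta\right)\ge B-3\eta B-r.
\]
Thus $\sum_it_i(v)\le8r+18\eta B\le21\eta rK$, and so $\sum_it_i(v)\le S$.

The vector $(t_1(v),\ldots,t_r(v))$ is determined by its partial sums, which
form a subset of $[S]$. It therefore takes a constant value $(t_1,\ldots,t_r)$
on some set $X\subseteq V$ with $|X|\ge2^{-S}N$. By \eqref{eq:budget} and
\eqref{eq:large}, Lemma~\ref{lem:book} applies to $X$ with $Y=V$,
$A_i(x)=N_i(x)$, and $p_i=\min_{v\in X}d_i(v)$. It yields a color-$i$ clique of
size $t_i$ whose page set has at least $(p_i-2\eps)_+^{t_i}N$ vertices. The
existence of this clique implies $t_i\le b_i$, so $w_i(t_i)>0$. By
\eqref{eq:target}, $p_i-2\eps>w_i(t_i)$. This contradicts
\eqref{eq:small-pages} and proves \eqref{eq:claim}.
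\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=10^{-12}$, so that $c\le c_0$ and $cC_0\le1/6$. The first bound in the
minimum is Lemma~\ref{lem:classical} with $m=2$ and $\bb=(K,\ldots,K)$. The
second follows from Theorem~\ref{thm:large} when $k\ge C_0rs_r^2$. For smaller
$k$ it follows from the first, because $r\ge3$ and
\[
 \frac3{(2r-1)!!}=\frac2{r!}\prod_{j=3}^r\frac j{2j-1}
 \le\frac2{r!}\left(\frac35\right)^{r-2}
 \le\frac2{r!}e^{-r/6}\le\frac2{r!}e^{-ck/s_r^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Keep the same $c$. Lemma~\ref{lem:classical} and the multinomial theorem give
$R_r(k)\le M_r(k)\le r^{rk}r^{-r}$. This is enough when $k<C_0rs_r^2$, since
then $r^{-r}\le e^{-r/6}\le e^{-ck/s_r^2}$. Theorem~\ref{thm:large} covers all
other $k$.
\end{proof}

\end{document}
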